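\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,amscd}
\usepackage[parfill]{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\R{\mathbb{R}}
\def\hcA{\hat{\mathcal A}}
\def\hcF{\hat{\mathcal F}}
\def\hcC{\hat{\mathcal C}}
\def\cD{\mathcal D}
\def\cP{\mathcal P}
\def\cW{\mathcal W}
\def\d{\partial}
\def\bth{\bar\theta}
\let\ker\relax
\DeclareMathOperator{\ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Bi-Hamiltonian cohomology, semisimple case]{The bi-Hamiltonian cohomology of a semisimple Poisson pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all bi-Hamiltonian cohomology groups $BH^p_d$ of a semisimple Poisson pencil of hydrodynamic type in $N$ dependent variables, on any convex domain of canonical coordinates. The group $BH^0_0$ is finite-dimensional. For $p\geq1$, the group $BH^p_1$ is parametrized by $N\binom{N}{p-1}$ functions of one variable modulo $\binom Np$ constants. The group $BH^p_3$ is parametrized by $N\binom{N}{p-2}$ functions of one variable, given by a formula that extends the one for the central invariants. All other groups vanish. The same description holds for every dispersive deformation of the pencil.
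\end{abstract}
\maketitle

\section{Introduction}

The bi-Hamiltonian cohomology of a pair of compatible Poisson brackets of hydrodynamic type was defined in~\cite{dz01} for the purpose of classifying integrable hierarchies. It is a family of vector spaces $BH^p_d$, where $p$ is the degree of a polyvector and $d$ counts the $x$-derivatives. For $p=0,1,2,3$ these spaces describe the common Casimirs, the bi-Hamiltonian flows, the infinitesimal deformations of the pair, and the obstructions to extending them.

For semisimple pencils in $N$ dependent variables, the groups $BH^2_{\geq2}$ were found in~\cite{lz05,dlz06}: only $BH^2_3$ is non-zero, and it is parametrized by $N$ functions of one variable, the central invariants. Liu and Zhang~\cite{lz13} reduced the computation of the higher groups to a complex of differential polynomials. With this reduction Carlet, Posthuma and Shadrin proved that there are no obstructions~\cite{cps15}. They also computed all the groups for $N=1$, first for KdV~\cite{cps14} and then for any scalar pencil~\cite{cps-scalar}. A variational analogue of the theory is developed in~\cite{lwz21}.

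For $N>1$ the strongest result that we know of is due to Carlet, Kramer and Shadrin~\cite[Section~2]{cks18}. On a convex domain, for $d\geq2$ and $(p,d)\neq(2,3)$, they prove that $BH^p_d$ vanishes outside the region
\begin{equation}\label{eq:region}
2\leq d\leq\max(3,N),\qquad d\leq p\leq d+N,
\end{equation}
and that $BH^2_2=0$. They leave all the other groups in~\eqref{eq:region} open.

Here we compute $BH^p_d$ for all $p$, $d$ and $N$. The result, Theorem~\ref{thm:main}, contains the main theorem of~\cite{cps-scalar} as the case $N=1$. It shows that the cohomology lives in the degrees $d=0,1,3$, however large $N$ is. In the region~\eqref{eq:region} the non-zero groups are exactly $BH^3_3,\dots,BH^{N+2}_3$, and we give explicit coordinates on them.

We start from the spectral sequence of~\cite{cps15,cks18}. Its first page is an extension of a complex that is free over $\R[\lambda]$ by $N$ complexes supported at $\lambda=u^i$, and our treatment of the latter is close to that of~\cite{cks18}. The new step concerns the free part. We read it as a logarithmic de Rham complex and take residues, which turns it into a perturbation of order zero of the de Rham complexes of the $N$ coordinate foliations. The corresponding perturbation series is infinite, but it converges on every convex domain. This also lets us determine the connecting homomorphism between the two parts.

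\subsection{Basic notions}

Let $U\subset\R^N$ be a non-empty convex open set on which the coordinates satisfy $u^i\neq u^j$ for $i\neq j$. We write $\d_i=\d/\d u^i$ and indicate all sums explicitly. We use the $\theta$-formalism of~\cite{g02,lz13}. Let
\[
\hcA=C^\infty(U)[[u^{i,s+1},\theta_i^s:\ 1\leq i\leq N,\ s\geq0]],
\]
with $u^{i,s}$ even, $\theta_i^s$ odd, $u^{i,0}=u^i$ and $\theta_i^0=\theta_i$. Derivatives in odd variables act from the left. The standard degree $d$ gives weight $s$ to $u^{i,s}$ and $\theta_i^s$, and the super degree $p$ counts the odd variables. The homogeneous components are $\hcA^p_d$. The total derivative is
\[
\d=\sum_{i,\,s\geq0}\Big(u^{i,s+1}\frac{\d}{\d u^{i,s}}+\theta_i^{s+1}\frac{\d}{\d\theta_i^s}\Big),
\]
and $\int$ is the projection onto $\hcF=\hcA/\d\hcA$.

We denote by $\Lambda=\bigoplus_k\Lambda^k$ the exterior algebra over $\R$ on $\theta_1,\dots,\theta_N$, and put $\Theta=\hcA_0=C^\infty(U)\otimes\Lambda$. Reading $\theta_i$ as $\d_i$, we identify $\Theta$ with the polyvector fields on $U$.

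In canonical coordinates, the two contravariant metrics of a semisimple pencil are diagonal, with entries $f^i$ and $u^if^i$, where the $f^i\in C^\infty(U)$ have no zeros~\cite{f01,dlz06}. Put
\[
g^i=(u^i-\lambda)f^i,\qquad \alpha_{ij}=\frac{\d_if^j}{2f^j}.
\]
The pencil is the bivector
\begin{equation}\label{eq:pencil}
P_\lambda=P_2-\lambda P_1=\int\Big(\frac12\sum_ig^i\theta_i\theta_i^1+\sum_{i\neq j}g^i\alpha_{ij}u^{j,1}\theta_i\theta_j\Big).
\end{equation}
We assume throughout that it is Poisson for all $\lambda$. In particular, the first metric is flat.

For $a=1,2$, let $D_a$ be the odd derivation of $\hcA$ that commutes with $\d$ and satisfies $D_au^i=\delta P_a/\delta\theta_i$ and $D_a\theta_i=\delta P_a/\delta u^i$. It induces $d_a=[P_a,\cdot\,]$ on $\hcF$. The operators $D_\lambda=D_2-\lambda D_1$ and $d_\lambda=d_2-\lambda d_1$ square to zero. The groups to be computed are
\[
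BH^p_d=BH^p_d(\hcF,d_1,d_2)=\frac{\ker d_1\cap\ker d_2\cap\hcF^p_d}{d_1d_2\hcF^{p-2}_{d-2}},
\]
and $BH^p_d(\hcA)$ is defined in the same way from $D_1,D_2$.

We use three standard facts.
\begin{itemize}
\item[(F1)] The complexes $(\hcA,D_1)$ and $(\hcF,d_1)$ are exact in standard degrees $d\geq1$. The kernel of $D_1$ on $\Theta^p$ is the space $V^p$, of dimension $\binom Np$, of $p$-vector fields that are parallel for the first metric \cite{g02,dms05,lz13}.
\item[(F2)] For $d\geq2$, the inclusions $\hcA\subset\hcA[\lambda]$ and $\hcF\subset\hcF[\lambda]$ induce isomorphisms $BH^p_d(\hcA)\cong H^p_d(\hcA[\lambda],D_\lambda)$ and $BH^p_d\cong H^p_d(\hcF[\lambda],d_\lambda)$. This is \cite[Lemma~4.4]{lz13}; see also~\cite{b08,cps15}.
\item[(F3)] The kernel of $\d$ is $\R$. Hence for $d\geq2$ there is an exact sequence
\begin{multline*}
H^p_{d-1}(\hcA[\lambda])\to H^p_d(\hcA[\lambda])\to H^p_d(\hcF[\lambda])\\
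\to H^{p+1}_d(\hcA[\lambda])\to H^{p+1}_{d+1}(\hcA[\lambda]),
\end{multline*}
whose third arrow sends $\int a$ to $b$ when $D_\lambda a=\d b$ \cite[Lemma~3.7]{lz13}.
\end{itemize}

\subsection{Organization of the paper}

Section~\ref{sec:main} deals with the complex $(\hcA[\lambda],D_\lambda)$. In Section~\ref{sec:bh} we pass to local functionals, treat the degrees $d\geq2$, $d=1$ and $d=0$ in turn, and obtain Theorem~\ref{thm:main}. Section~\ref{sec:remarks} extends the result to dispersive pencils and contains some examples.

\section{Main computation}\label{sec:main}

We work in one standard degree at a time, so all expressions are polynomial in the jet variables. Taking the variational derivatives of~\eqref{eq:pencil}, we find
\begin{align}
D_\lambda u^i&=g^i\theta_i^1+\frac12(\d g^i)\theta_i+\sum_{j\neq i}\big(g^i\alpha_{ij}u^{j,1}-g^j\alpha_{ji}u^{i,1}\big)\theta_j,\label{eq:Du}\\
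D_\lambda\theta_i&=\frac12(\d_ig^i)\theta_i\theta_i^1+\sum_{j\neq i}g^j\big(\alpha_{ij}\theta_j\theta_j^1+\alpha_{ji}\theta_i\theta_j^1-\alpha_{ji}\theta_j\theta_i^1\big)+\cdots.\label{eq:Dth}
\end{align}
The dots stand for a combination of monomials $u^{k,1}\theta_l\theta_m$, which will play no role.

\subsection{Filtration and page zero}

Following~\cite{cps15}, let $\deg_u$ be the degree in the variables $u^{i,s}$, $s\geq1$. Write $D_\lambda=\Delta_{-1}+\Delta_0+\cdots$ with $\deg_u\Delta_k=k$. Then
\[
\Delta_{-1}=\sum_ig^i\hat d_i,\qquad \hat d_i=\sum_{s\geq1}\theta_i^{s+1}\frac{\d}{\d u^{i,s}}.
\]
The derivation $\Delta_0$ sends $u^i$ to $g^i\theta_i^1$. For $s\geq1$, it sends $u^{i,s}$ to the part of $\d^sD_\lambda u^i$ with $\deg_u=1$. To obtain $\Delta_0\theta_i^s$, one applies $\d^s$ to the displayed terms of~\eqref{eq:Dth}, treating their coefficients as constants.

Let $F^m\hcA_d[\lambda]$ be spanned by the monomials with $\deg_u+d\geq m$. This decreasing filtration is preserved by $D_\lambda$ and is finite for each $d$, so its spectral sequence converges. Page zero is $(\hcA[\lambda],\Delta_{-1})$. The first page $E_1$ is an algebra over $C^\infty(U)[\lambda]$. Its differential $\cD$ is the derivation induced by $\Delta_0$.

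\subsection{The first page}

Put
\[
\hcC=\Theta[\theta_1^1,\dots,\theta_N^1],\qquad \hcC_i=\hcC[u^{i,s},\theta_i^{s+1}:s\geq1],\qquad T_i=\hat d_i\hcC_i,
\]
and let $\lambda$ act on $T_i$ as multiplication by $u^i$. The next lemma is from~\cite{cps15}. We include its short proof.

\begin{lemma}\label{lem:E1}
As a $C^\infty(U)[\lambda]$-module, $E_1=\hcC[\lambda]\oplus\bigoplus_iT_i$.
\end{lemma}

\begin{proof}
The operator $\Delta_{-1}$ preserves, for each $i$, the degree $n_i$ in the variables $u^{i,s},\theta_i^{s+1}$, $s\geq1$. The operators $k_i=\sum_{s\geq1}u^{i,s}\,\d/\d\theta_i^{s+1}$ satisfy $\hat d_jk_i+k_i\hat d_j=\delta_{ij}n_i$.

The summand on which all $n_i$ vanish is $\hcC[\lambda]$, with zero differential. If only $n_i$ is positive, the differential is $g^i\hat d_i$. There $\hat d_i$ is exact and $g^i$ is not a zero divisor, so these summands contribute $(\hat d_i\hcC_i)[\lambda]/(u^i-\lambda)=T_i$. If $n_i,n_j>0$ with $i\neq j$, then
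\[
\frac1{u^i-u^j}\Big(\frac{k_i}{n_if^i}-\frac{k_j}{n_jf^j}\Big)
\]
is a contracting homotopy.
\end{proof}

The part of $E_1$ with $\deg_u=0$ is a direct summand of the complex $E_1$. It equals
\[
Q=\hcA[\lambda]/J,\qquad J=\big(u^{i,s},\ (u^i-\lambda)\theta_i^{s+1}:\ 1\leq i\leq N,\ s\geq1\big).
\]
The ideal $J$ is also generated by the $u^{i,s}$ and $D_\lambda u^{i,s}$, $s\geq1$. Thus it is stable under $D_\lambda$, and $(\hcA[\lambda],D_\lambda)\to(Q,\cD)$ is a map of complexes.

To describe $\cD$ we set
\begin{gather*}
\bth_i=\theta_i-2\sum_{j\neq i}(u^j-u^i)\frac{f^j}{f^i}\alpha_{ji}\theta_j,\qquad \Pi_i=\bth_i\frac{\d}{\d\theta_i},\\
\eta_i=f^i\theta_i^1,\qquad \omega_i=\frac12(f^i)^2\,\bth_i\theta_i^2.
\end{gather*}
A change of variables $\theta_i\mapsto\bth_i$ of this kind was introduced in~\cite{cks18}. Let $\Theta_{(i)}\subset\Theta$ and $\Lambda_{(i)}\subset\Lambda$ consist of the elements that do not contain $\theta_i$. For $x\in\Theta$ we have $(1-\Pi_i)x=\d(\bth_ix)/\d\theta_i$. Hence $\Pi_i$ is a projector on $\Theta$, with kernel $\Theta_{(i)}$ and image $\bth_i\Theta=\{x:\bth_ix=0\}$.

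Let $X_i$ be the covariant derivative along $\d_i$ for the Levi-Civita connection of the first metric. It is the derivation of $\Theta$ that acts on functions as $\d_i$ and satisfies
\[
X_i\theta_i=-\alpha_{ii}\theta_i+\sum_{j\neq i}\frac{f^j}{f^i}\alpha_{ji}\theta_j,\qquad X_i\theta_j=-\alpha_{ji}\theta_i-\alpha_{ij}\theta_j\quad(j\neq i).
\]

\begin{lemma}\label{lem:D}
Put $\nabla_i=(u^i-\lambda)X_i-\frac12\Pi_i$. In $E_1$ we have
\begin{equation}\label{eq:cD}
\cD x=\sum_i\eta_i\nabla_ix\quad(x\in\Theta[\lambda]),\qquad \cD\eta_i=\omega_i,\qquad \cD\omega_i=0.
\end{equation}
Each $T_i$ is a subcomplex. The quotient $K=E_1/\bigoplus_iT_i$ is $\Theta[\lambda][\eta_1,\dots,\eta_N]$, with differential $\sum_i\eta_i\nabla_i$, where $\nabla_i\eta_j=0$.
\end{lemma}

\begin{proof}
The first formula is an identity between derivations. On the generators $u^j,\theta_j$ it is read from~\eqref{eq:Du} and~\eqref{eq:Dth}. Next,
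\begin{align*}
(\Delta_0f^i)\theta_i^1&=2f^i\sum_{j\neq i}g^j\alpha_{ji}\theta_j^1\theta_i^1,\\
\Delta_0\theta_i^1&=\frac12(\d_ig^i)\theta_i\theta_i^2+\sum_{j\neq i}g^j\big((\alpha_{ij}\theta_j+\alpha_{ji}\theta_i)\theta_j^2-\alpha_{ji}\theta_j\theta_i^2+2\alpha_{ji}\theta_i^1\theta_j^1\big).
\end{align*}
The terms $\theta_i^1\theta_j^1$ cancel in $\Delta_0\eta_i$. Modulo $J$ we may drop $g^j\theta_j^2$ and put $\lambda=u^i$ in the coefficient of $\theta_i^2$. What remains is $\omega_i$, and then $\cD\omega_i=\cD^2\eta_i=0$.

By Lemma~\ref{lem:E1}, $T_i$ is the annihilator of $u^i-\lambda$ in $E_1$. Since $\cD(u^i-\lambda)=(u^i-\lambda)\eta_i$, this ideal is stable under $\cD$. It contains $\omega_i$, which gives the description of $K$.
\end{proof}

\subsection{A perturbation lemma on convex domains}\label{sec:curves}

Fix a smooth function $\rho\colon U\to\R$ with positive definite Hessian and compact sublevel sets. To construct one, exhaust $U$ by compact convex polytopes $U_n\subset\operatorname{int}U_{n+1}$. Choose smooth convex functions $\rho_n\geq0$ that vanish on $U_n$ and are at least $1$ outside $U_{n+1}$, and take $\rho=|u|^2+\sum_n\rho_n$.

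For $c$ in the interval $I_i=u^i(U)$, let $\sigma_i(c)$ be the unique minimum point of $\rho$ on the leaf $U\cap\{u^i=c\}$. By the implicit function theorem, $\sigma_i$ is smooth. Its image is a curve $\ell_i\subset U$ on which $u^i$ is a global coordinate, so $C^\infty(\ell_i)=C^\infty(I_i)$. All these curves pass through the minimum point $o$ of $\rho$. If $U$ is a product of intervals, we can take for $\rho$ a sum of functions of one variable, and then the $\ell_i$ are the coordinate lines through $o$.

Let $\Omega_i=C^\infty(U)[du^j:j\neq i]$ be the algebra of differential forms along the leaves $u^i=\mathrm{const}$. Its differential is $\mathsf d_{(i)}=\sum_{j\neq i}du^j\d_j$.

\begin{lemma}\label{lem:pert}
Let $M_1,\dots,M_N$ be finite-dimensional vector spaces, possibly zero. Put $C^m=\bigoplus_i\Omega_i^m\otimes M_i$ and $\mathsf d=\bigoplus_i\mathsf d_{(i)}$. Let $A\colon C^\bullet\to C^{\bullet+1}$ be a $C^\infty(U)$-linear map such that $\mathsf D=\mathsf d+A$ squares to zero. Then $H^m(C,\mathsf D)=0$ for $m>0$, and the map
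\[
H^0(C,\mathsf D)\to\bigoplus_iC^\infty(\ell_i)\otimes M_i,\qquad(\varphi_i)\mapsto(\varphi_i|_{\ell_i}),
\]
is bijective.
\end{lemma}

The map $A$ is allowed to mix the summands. The assertion on $H^0$ is a global version of a classical theorem of Darboux~\cite{d10}. The algebra in the proof is that of homological perturbation theory~\cite{bl91}, which is applied in~\cite{cps-scalar} to a series that terminates. For convergence we adapt the exponentially weighted norms familiar from Volterra equations.

\begin{proof}
Put $v_i(u)=u-\sigma_i(u^i)$ and $\phi_{i,t}(u)=u-(1-t)v_i(u)$ for $0\leq t\leq1$. Regard $\varphi\in\Omega^m_i\otimes M_i$ as a function with values in constant forms. Define
\[
(h\varphi)(u)=\int_0^1t^{m-1}\,v_i(u)\mathbin{\lrcorner}\varphi(\phi_{i,t}(u))\,dt\qquad(m\geq1),
\]
and $h=0$ on $C^0$. This is the Poincar\'e homotopy on each leaf, so $h\mathsf d+\mathsf dh=1-\mathsf p$. Here $\mathsf p=0$ in positive degrees, and $(\mathsf p\varphi)_i(u)=\varphi_i(\sigma_i(u^i))$ in degree zero. We have $\mathsf p^2=\mathsf p$. We also have $\mathsf ph=0$, because $v_i$ vanishes on $\ell_i$. Consider
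\[
\Phi=1+hA+Ah=\mathsf p+h\mathsf D+\mathsf Dh.
\]

\emph{The operator $\Phi$ is invertible.} Fix $r\geq0$ and a sublevel set $B=\{\rho\leq R\}$ with $R>\rho(o)$. For $\mu\geq1$ put
\[
\|\varphi\|_\mu=\max_{|\beta|\leq r}\ \sup_B\ \mu^{-|\beta|}e^{-\mu\rho}\,|\d_u^\beta\varphi|.
\]
For each $\mu$ this is equivalent to the $C^r(B)$ norm. Below, $c$ denotes constants that do not depend on $\mu$ or $\varphi$. The Leibniz rule gives $\|A\varphi\|_\mu\leq c\|\varphi\|_\mu$.

If $u\in B$, the segment from $\sigma_i(u^i)$ to $u$ lies in $B$. The derivative of $\rho$ along it vanishes at the first endpoint, and the Hessian of $\rho$ is bounded below on $B$. So there is $\varepsilon>0$ with $\rho(u)-\rho(\sigma_i(u^i))\geq\varepsilon|v_i(u)|^2$ on $B$. By convexity,
\[
\rho(\phi_{i,t}(u))\leq\rho(u)-\varepsilon(1-t)|v_i(u)|^2.
\]
It follows that
\begin{equation}\label{eq:volterra}
|v_i|\int_0^1e^{\mu(\rho\circ\phi_{i,t}-\rho)}\,dt\leq\min\Big(|v_i|,\frac1{\mu\varepsilon|v_i|}\Big)\leq(\mu\varepsilon)^{-1/2}\quad\text{on }B.
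\end{equation}

Now apply $\d_u^\beta$ to the integrand of $h\varphi$. A term containing a derivative $\d_u^\gamma\varphi$ with $|\gamma|=|\beta|$ keeps the undifferentiated factor $v_i(u)$. By~\eqref{eq:volterra} it contributes at most $c\mu^{-1/2}\|\varphi\|_\mu$ to $\|h\varphi\|_\mu$. In every other term $|\gamma|<|\beta|$. Such a term contributes at most $c\mu^{-1}\|\varphi\|_\mu$, since $\rho\circ\phi_{i,t}\leq\rho$.

Thus $\|h\varphi\|_\mu\leq c\mu^{-1/2}\|\varphi\|_\mu$, and $hA+Ah$ has norm at most $1/2$ for large $\mu$. The series $\sum_n(-1)^n(hA+Ah)^n\varphi$ therefore converges in $C^r(B)$ for all $r$ and $B$. Its sum is smooth on $U$ and defines a two-sided inverse of $\Phi$.

\emph{Positive degrees.} Here $\Phi=h\mathsf D+\mathsf Dh$ commutes with $\mathsf D$. If $\mathsf D\varphi=0$ and $\chi=\Phi^{-1}\varphi$, then $\mathsf D\chi=0$. Hence $\varphi=\mathsf Dh\chi$.

\emph{Degree zero.} We must show that $\mathsf p\colon\ker\mathsf D\to\im\mathsf p$ is bijective. It is injective because it coincides with $\Phi$ on $\ker\mathsf D$. Given $\chi=\mathsf p\chi$, let $\varphi=\Phi^{-1}\chi$, so that $\mathsf p\varphi+h\mathsf D\varphi=\chi$. Applying $\mathsf p$ gives $\mathsf p\varphi=\chi$, and so $h\mathsf D\varphi=0$. Then $\Phi\mathsf D\varphi=\mathsf Dh\mathsf D\varphi=0$, which implies $\mathsf D\varphi=0$.
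\end{proof}

\subsection{The second page}

We compute the cohomology of $T_i$ and of $K$ separately. Put
\[
\cP_i=\big\{x\in\Theta_{(i)}:\ (u^j-u^i)X_jx=\tfrac12\Pi_jx\ \text{ for all }j\neq i\big\}.
\]
The weights in the next proof are those of~\cite{cps-scalar,cps15}. A computation of the same kind, after two further filtrations, is carried out in~\cite[Section~4]{cks18}.

\begin{lemma}\label{lem:T}
We have $H(T_i,\cD)=\omega_i\cP_i\oplus\eta_i\omega_i\cP_i$, and restriction to $\ell_i$ is an isomorphism $\cP_i\cong C^\infty(\ell_i)\otimes\Lambda_{(i)}$. For $x\in\Theta$, the element $\omega_ix$ is a cocycle if and only if $(1-\Pi_i)x\in\cP_i$.
\end{lemma}

\begin{proof}
Let $\pi_i\colon\hcA[\lambda]\to\hcC_i$ be the algebra homomorphism that puts $\lambda=u^i$ and sends $u^{j,s},\theta_j^{s+1}$ to zero for $j\neq i$, $s\geq1$. If the class of a $\Delta_{-1}$-cocycle $y$ lies in $T_i$, then by the proof of Lemma~\ref{lem:E1} this class is $\pi_iy$. So $\cD$ acts on $T_i$ as the restriction of the derivation $\cD_i=\pi_i\Delta_0$ of $\hcC_i$.

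Write $\iota_s=\d/\d\theta_i^s$. The operator $\iota_1$ anticommutes with $\hat d_i$ and hence preserves $T_i$. The even derivation $L=\cD_i\iota_1+\iota_1\cD_i$ of $\hcC_i$ therefore restricts to a null-homotopic chain map on $T_i$. On a generator $z$ it equals $\iota_1\pi_i\Delta_0z$. We claim that $L$ kills $C^\infty(U)$ and the $\theta_j,\theta_j^1$ with $j\neq i$, and that
\begin{equation}\label{eq:L}
\begin{aligned}
Lu^{i,s}&=\tfrac{s+2}2f^iu^{i,s}\quad(s\geq1),&\qquad L\bth_i&=-\tfrac12f^i\bth_i,\\
L\theta_i^s&=\tfrac{s-1}2f^i\theta_i^s\quad(s\geq2),& L\theta_i^1&=2\sum_{j\neq i}(u^j-u^i)f^j\alpha_{ji}\theta_j^1.
\end{aligned}
\end{equation}

Indeed, in $\Delta_0u^k$, and in $\Delta_0\theta_j^s$ for $j\neq i$, the variable $\theta_i^1$ occurs only with the factor $g^i$, which $\pi_i$ kills. In $\d^sD_\lambda u^i$ it comes from the first two terms of~\eqref{eq:Du}. These contribute $f^iu^{i,s}$ and $\frac s2f^iu^{i,s}$. For $s\geq2$, the terms of $\d^s(\theta_i\theta_i^1)$ containing $\theta_i^1$ add up to $(s-1)\theta_i^1\theta_i^s$. The other terms of $\Delta_0\theta_i^s$ containing $\theta_i^1$ are multiples of $\theta_j^s$, $j\neq i$, and are killed by $\pi_i$. The last two formulas follow from~\eqref{eq:Dth} and from the expression for $\Delta_0\theta_i^1$ in the proof of Lemma~\ref{lem:D}.

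Use $\bth_i$ instead of $\theta_i$ as a generator of $\hcC_i$. Give weight $(s+2)/2$ to $u^{i,s}$ and $(s-1)/2$ to $\theta_i^s$ for $s\geq1$. Give weight $-1/2$ to $\bth_i$, and weight zero to the other generators and to functions. As $\hat d_i$ is homogeneous, $T_i$ is graded by weight. Every monomial in an element of $T_i$ contains some $\theta_i^s$ with $s\geq2$. So all weights in $T_i$ are non-negative, and the part of weight zero is
\[
T_i^0=\bth_i\theta_i^2\,\hcC=\omega_iG_i\oplus\eta_i\omega_iG_i,\qquad G_i=\Theta_{(i)}[\eta_j:j\neq i].
\]
Let $T_i^+$ be the part of positive weight. In weight $w$ we have $L=wf^i+(L\theta_i^1)\iota_1$, and the second summand has square zero. Therefore $T_i^0=\ker L^2$ and $T_i^+=\im L^2$ are subcomplexes. On $T_i^+$ the map $L$ is invertible and induces zero in cohomology, so $T_i^+$ is acyclic.

In $E_1$ we have $\omega_i\omega_j=0$ for all $j$. For $j=i$ this is clear, and for $j\neq i$ the product is annihilated by both $u^i-\lambda$ and $u^j-\lambda$. For $l\neq i$, the variable $\theta_i$ occurs in $\Delta_0\theta_l$ only with the factor $g^i$. So the operators $\nabla_j|_{\lambda=u^i}$ preserve $\Theta_{(i)}$, and the one with $j=i$ vanishes there. By~\eqref{eq:cD}, $T_i^0$ is thus, up to shifts and a sign, the direct sum of two copies of the complex
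\[
\Big(G_i,\ \sum_{j\neq i}\eta_j\big((u^j-u^i)X_j-\tfrac12\Pi_j\big)\Big).
\]
The substitution $\eta_j=du^j/(u^j-u^i)$ identifies $G_i$ with $\Omega_i\otimes\Lambda_{(i)}$. It turns this differential into $\mathsf d_{(i)}$ plus a $C^\infty(U)$-linear map. Lemma~\ref{lem:pert}, with $M_i=\Lambda_{(i)}$ and $M_j=0$ for $j\neq i$, gives the first two assertions. The third follows from $\omega_ix=\omega_i(1-\Pi_i)x$.
\end{proof}

The spaces of functional parameters that appear from now on are
\[
\cW^k=\bigoplus_{i=1}^NC^\infty(\ell_i)\otimes\Lambda^k.
\]
An element of $\cW^k$ consists of $N\binom Nk$ smooth functions of one variable. In particular $\cW^k=0$ unless $0\leq k\leq N$. Let $S^k$ be the space of tuples $(\psi_1,\dots,\psi_N)$ of elements of $\Theta^k$, independent of $\lambda$, for which $\sum_i\eta_i\psi_i$ is a cocycle in $K$.

\begin{lemma}\label{lem:K}
We have $H_d(K)=0$ for $d\geq2$. The map $S^k\to\cW^k$, $(\psi_i)\mapsto(\psi_i|_{\ell_i})$, is bijective.
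\end{lemma}

\begin{proof}
In $K$ the standard degree is the degree in the $\eta_i$. Let $K'_d\subset K_d$ consist of the elements of degree less than $d$ in $\lambda$. The differential is of degree one in $\lambda$, so $K'$ is a subcomplex.

We first check that $H_d(K')\to H_d(K)$ is onto for $d\geq1$. Let $x\in K_d$ be a cocycle with leading term $\lambda^nx_n$, $n\geq1$. Then $Xx_n=0$, where $X=\sum_i\eta_iX_i$. If we read $\eta_i$ as $du^i$, then $X$ is the de Rham differential of a flat connection on the convex set $U$. Hence $x_n=Xy$ for some $y$, and $x+\cD(\lambda^{n-1}y)$ has smaller degree in $\lambda$. Repeating this, we reach a cocycle independent of $\lambda$, which lies in $K'$.

To compute $H(K')$, define $\Res_i\colon K_d\to\Omega_i^{d-1}\otimes\Lambda$ by
\[
\Res_ix=\frac{\d x}{\d\eta_i}\quad\text{evaluated at}\quad\lambda=u^i,\quad\eta_j=\frac{du^j}{u^j-u^i}\ \ (j\neq i).
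\]
This is the residue along $u^i=\lambda$ when each $\eta_j$ is viewed as the logarithmic form $du^j/(u^j-\lambda)$.

For $x\in K'_d$, the coefficient of $\eta_{i_1}\cdots\eta_{i_d}$ is an arbitrary polynomial in $\lambda$ of degree less than $d$. Up to invertible factors, the residues record exactly its values at the $d$ distinct points $u^{i_1},\dots,u^{i_d}$. By Lagrange interpolation,
\[
\Res=\bigoplus_i\Res_i\colon\ K'_d\longrightarrow\bigoplus_i\Omega_i^{d-1}\otimes\Lambda
\]
is an isomorphism of $C^\infty(U)$-modules.

Let $\cD^\circ=\sum_j(u^j-\lambda)\eta_j\d_j$, where $\d_j$ acts on the coefficients of the monomials in $\lambda,\eta,\theta$. This operator preserves $K'$, and $\cD-\cD^\circ$ is $C^\infty(U)$-linear. We have
\[
\frac{\d}{\d\eta_i}\cD^\circ x=(u^i-\lambda)\d_ix-\cD^\circ\frac{\d x}{\d\eta_i}.
\]
At $\lambda=u^i$ all terms containing $\d_i$ vanish. This substitution commutes with $\d_j$ for $j\neq i$, and the forms $du^j/(u^j-u^i)$ are $\mathsf d_{(i)}$-closed. Hence $\Res_i\cD^\circ=-\mathsf d_{(i)}\Res_i$.

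So $\Res$ carries $-\cD$ to a differential $\mathsf d+A$ of the type considered in Lemma~\ref{lem:pert}, with $M_i=\Lambda^k$ on the part of degree $k$ in $\theta_1,\dots,\theta_N$. That lemma gives $H_d(K')=0$ for $d\geq2$. It also gives the assertion on $S^k$, since $\Res_i\sum_j\eta_j\psi_j=\psi_i$.
\end{proof}

\subsection{The cohomology of $(\hcA[\lambda],D_\lambda)$}

For $(\psi_i)\in S^k$, formula~\eqref{eq:cD} gives, in $Q$,
\begin{equation}\label{eq:connecting}
\cD\sum_i\eta_i\psi_i=\sum_i\omega_i(1-\Pi_i)\psi_i,\qquad\text{and}\qquad(1-\Pi_i)\psi_i\in\cP_i.
\end{equation}
The second statement follows from Lemma~\ref{lem:T}, because each summand on the right-hand side is a cocycle.

\begin{proposition}\label{prop:A}
The projection $\hcA[\lambda]\to Q$ is a quasi-isomorphism. We have $H_d(\hcA[\lambda])=0$ for $d=2$ and for $d\geq4$, and
\[
H^p_3(\hcA[\lambda])\cong H^p_3(Q)=\bigoplus_i\eta_i\omega_i\,\cP_i^{p-3}.
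\]
\end{proposition}

\begin{proof}
Write $T=\bigoplus_iT_i$. The part of $E_1$ with $\deg_u>0$ is a direct summand of the complex $T$, and it is acyclic by Lemma~\ref{lem:T}. Give $Q$ the quotient filtration, so that its first page is $(Q,\cD)$. The projection then induces an isomorphism of second pages, and hence of cohomology.

Consider the long exact sequence of $0\to T\to E_1\to K\to0$. By Lemma~\ref{lem:K} it gives $H_d(E_1)\cong H_d(T)$ for $d\geq3$, and Lemma~\ref{lem:T} settles these degrees. It also shows that $H_2(E_1)$ is the cokernel of the connecting map
\[
H_1(K)\to H_2(T)=\bigoplus_i\omega_i\cP_i.
\]
Let $x_i\in\cP_i^k$ be given. By Lemma~\ref{lem:K} there is $(\psi_i)\in S^k$ with $\psi_i|_{\ell_i}=x_i|_{\ell_i}$. The elements $(1-\Pi_i)\psi_i$ and $x_i$ of $\cP_i$ agree on $\ell_i$, so they are equal. By~\eqref{eq:connecting}, the connecting map is onto.
\end{proof}

\section{The bi-Hamiltonian cohomology}\label{sec:bh}

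In degrees $3$ and $1$ we shall compare the cohomology with the exact sequence
\begin{equation}\label{eq:W}
0\longrightarrow\cW_0^k\longrightarrow\cW^k\xrightarrow{\ \tau\ }\cW_0^{k+1}\longrightarrow0.
\end{equation}
Here $\tau(w_i)=(\frac12f^i\bth_iw_i)$, and $\cW_0^k$ is the kernel of $\tau$ on $\cW^k$. Exactness follows from $\bth_i\Theta=\{x:\bth_ix=0\}$, which also holds along $\ell_i$. When $i$ is fixed we continue to write $\iota_s=\d/\d\theta_i^s$. Note that $\iota_s\d-\d\iota_s=\iota_{s-1}$ for $s\geq1$, and that $\iota_s$ kills elements of standard degree less than $s$.

\subsection{Degrees $d\geq2$}

For $W\in\hcF^p_3$ define
\begin{equation}\label{eq:c}
c_i(W)=\frac1{3(f^i)^2}\,\frac{\d}{\d\theta_i^3}\frac{\delta W}{\delta\theta_i}\ \in\Theta^{p-2}.
\end{equation}
If $W=\int a$, the two properties of $\iota_s$ just noted give
\begin{equation}\label{eq:var}
\iota_3\frac{\delta W}{\delta\theta_i}=\sum_{s=0}^3(-1)^s\iota_{3-s}\iota_sa=2(\iota_1\iota_2-\iota_0\iota_3)a.
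\end{equation}
This leads us to the map
\[
\kappa_i\colon\hcA_3[\lambda]\to\Theta,\qquad\kappa_i(a)=(\iota_1\iota_2-\iota_0\iota_3)a\,\big|_{\lambda=u^i}.
\]

\begin{lemma}\label{lem:kappa}
The map $\kappa_i$ vanishes on $J\cap\hcA_3[\lambda]$, on $\d\hcA_2[\lambda]$ and on $D_\lambda\hcA_2[\lambda]$. If $a,b\in\hcA_3[\lambda]$ and $D_\lambda a=\d b$, then $\kappa_i(b)=\frac12f^i\bth_i\kappa_i(a)$.
\end{lemma}

\begin{proof}
The vanishing on total derivatives follows from~\eqref{eq:var}. Define
\[
\nu_i\colon\hcA_4[\lambda]\to\Theta,\qquad\nu_i(y)=(\iota_1\iota_3-2\iota_0\iota_4)y\,\big|_{\lambda=u^i}.
\]
For $b$ of degree $3$ we have $\iota_1\iota_3\d b=(\iota_0\iota_3+\iota_1\iota_2)b$ and $\iota_0\iota_4\d b=\iota_0\iota_3b$. Thus $\nu_i(\d b)=\kappa_i(b)$.

For degree reasons, $\kappa_i$ and $\nu_i$ kill every monomial containing a variable of positive standard degree other than the $\theta_i^s$. They also kill multiples of $u^i-\lambda$. Hence they descend to $Q$, where they vanish on $\hcC[\lambda]$ and on $T_j\cap Q$ for $j\neq i$. It remains to prove that
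\begin{equation}\label{eq:toprove}
\kappa_i\cD=0\ \text{ on }Q_2,\qquad\nu_i\cD=\tfrac12f^i\bth_i\kappa_i\ \text{ on }Q_3.
\end{equation}
All the maps in~\eqref{eq:toprove} vanish on $T_j\cap Q$ for $j\neq i$. They also vanish on $\hcC[\lambda]$, because by~\eqref{eq:cD} the elements of $\cD\hcC[\lambda]$ contain neither $\theta_i^3$, nor $\theta_i^4$, nor the product $\theta_i^1\theta_i^2$. We are left with $\theta_i^2x$, $\theta_i^3x$ and $\theta_i^2\theta_l^1x$, where $x\in\Theta$. On these elements $\cD=\cD_i$.

Let $s\geq2$. By~\eqref{eq:Dth}, the part of $\cD_i\theta_i^s$ containing $\theta_i^{s+1}$ is $\frac12f^i\bth_i\theta_i^{s+1}$. By~\eqref{eq:L},
\[
\iota_1\cD_i(\theta_i^sx)=L(\theta_i^sx)=\tfrac12f^i\theta_i^s(s-1-\Pi_i)x.
\]
Consequently
\begin{align*}
\iota_1\iota_s\cD_i(\theta_i^sx)&=-\tfrac12f^i(s-1-\Pi_i)x,\\
\iota_0\iota_{s+1}\cD_i(\theta_i^sx)&=-\tfrac12f^i(1-\Pi_i)x.
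\end{align*}
For $s=2$ the right-hand sides agree, which proves the first identity in~\eqref{eq:toprove}. For $s=3$ we get $\nu_i\cD(\theta_i^3x)=-\frac12f^i\Pi_ix$. This is the required value, since $\kappa_i(\theta_i^3x)=-\iota_0x$.

Finally, let $a=\theta_i^2\theta_l^1x$, so that $\kappa_i(a)=\delta_{il}x$. Then $\iota_4\cD_ia=0$ and $\iota_3\cD_ia=-\frac12f^i\bth_i\theta_l^1x$. Hence $\nu_i\cD a=\frac12\delta_{il}f^i\bth_ix$, as required.
\end{proof}

\begin{proposition}\label{prop:3}
We have $BH^p_d=0$ for $d=2$ and for $d\geq4$. The map $W\mapsto(c_i(W)|_{\ell_i})$ induces an isomorphism $BH^p_3\cong\cW^{p-2}$.
\end{proposition}

\begin{proof}
The vanishing follows from (F2), (F3) and Proposition~\ref{prop:A}. The last two also show that the upper row of the diagram
\[
\begin{CD}
0@>>>H^p_3(\hcA[\lambda])@>>>H^p_3(\hcF[\lambda])@>>>H^{p+1}_3(\hcA[\lambda])@>>>0\\
@.@VV\kappa V@VV\kappa V@VV\kappa V@.\\
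0@>>>\cW_0^{p-2}@>>>\cW^{p-2}@>\tau>>\cW_0^{p-1}@>>>0
\end{CD}
\]
is exact. Here $\kappa(a)=(\kappa_i(a)|_{\ell_i})$. By Lemma~\ref{lem:kappa}, the vertical maps are well defined, the diagram commutes, and the outer maps can be computed in $Q$. For $x_j\in\cP_j$ we have
\begin{equation}\label{eq:kappa-class}
\kappa_i\Big(\sum_j\eta_j\omega_jx_j\Big)=\frac12(f^i)^3\,\bth_ix_i.
\end{equation}
Multiplication by the $\bth_i$ maps $\bigoplus_iC^\infty(\ell_i)\otimes\Lambda^k_{(i)}$ bijectively onto $\cW_0^{k+1}$. So the outer maps are isomorphisms, by Proposition~\ref{prop:A} and Lemma~\ref{lem:T}. By the five lemma, so is the middle one. To finish, apply (F2) and note that $c_i(\int a)=\frac23(f^i)^{-2}\kappa_i(a)$ for $a\in\hcA_3$.
\end{proof}

\subsection{Degree one}

In this degree (F2) does not apply, and we work directly with cocycles. For $a\in\hcA^p_1$ put
\[
\psi_i(a)=\frac1{f^i}\frac{\d a}{\d\theta_i^1},\qquad\psi(a)=\big(\psi_i(a)|_{\ell_i}\big)\in\cW^{p-1}.
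\]
The image of $a$ in $Q$ is $\sum_i\eta_i\psi_i(a)$. For $q\in\Theta$, the coefficient of $\lambda$ in~\eqref{eq:cD} gives $\psi_i(D_1q)=X_iq$.

\begin{lemma}\label{lem:Z}
Let $Z^p=\ker D_1\cap\ker D_2\cap\hcA^p_1$. Then $\psi$ maps $Z^p$ isomorphically onto $\cW_0^{p-1}$.
\end{lemma}

\begin{proof}
We first observe that an element $y\in J$ of standard degree at most $2$, independent of $\lambda$ and killed by $D_\lambda$, is zero. Its part with $\deg_u=0$ has the form $\sum_i(u^i-\lambda)\theta_i^2x_i$, and it vanishes because it does not depend on $\lambda$. Suppose that $y\neq0$, and let $y'$ be its non-zero part of lowest $\deg_u$. Then
\[
0=\Delta_{-1}y'=\sum_{i,\,s\geq1}g^i\theta_i^{s+1}\frac{\d y'}{\d u^{i,s}}.
\]
Since $\deg_uy'>0$ and $d\leq2$, no $\theta_i^s$ with $s\geq2$ occurs in $y'$. So all the derivatives in this sum vanish, which contradicts $\deg_uy'>0$.

If $a\in Z^p$, its image in $Q$ is a cocycle. Hence $(\psi_i(a))\in S^{p-1}$, and~\eqref{eq:connecting} gives $(1-\Pi_i)\psi_i(a)=0$. Thus $\psi(a)\in\cW_0^{p-1}$. If $\psi(a)=0$, then all $\psi_i(a)$ vanish by Lemma~\ref{lem:K}. So $a\in J$, and $a=0$ by the observation.

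Conversely, extend a given element of $\cW_0^{p-1}$ to $(\psi_i)\in S^{p-1}$. Then $(1-\Pi_i)\psi_i\in\cP_i$ vanishes on $\ell_i$, and hence on $U$. By~\eqref{eq:connecting}, $\sum_i\eta_i\psi_i$ is a cocycle in $Q$. The coefficient of $\lambda$ in $\nabla_i\psi_j=\nabla_j\psi_i$ gives $X_i\psi_j=X_j\psi_i$. By flatness, $\psi_i=X_iq$ for some $q\in\Theta^{p-1}$. The element $a=D_1q$ has $\psi_i(a)=\psi_i$, so $D_2a=D_\lambda a$ lies in $J$. The observation gives $D_2a=0$, that is, $a\in Z^p$.
\end{proof}

\begin{proposition}\label{prop:1}
Every element of $BH^p_1$ has the form $\int a$ with $D_1a=0$. The map $\int a\mapsto\psi(a)$ induces an isomorphism $BH^p_1\cong\cW^{p-1}/\psi(\d V^p)$. For $p\geq1$, the subspace $\psi(\d V^p)$ has dimension $\binom Np$.
\end{proposition}

\begin{proof}
Let $Y^p=\{a\in\hcA^p_1:\ D_1a=0,\ D_2a\in\d\hcA\}$. In this degree $BH^p_1$ is just the common kernel of $d_1$ and $d_2$. By (F1) each of its elements is $\int D_1q$ for some $q$, so $\int\colon Y^p\to BH^p_1$ is onto. An element $\d r$, $r\in\Theta^p$, lies in $Y^p$ exactly when $D_1r=0$. Thus $BH^p_1=Y^p/\d V^p$.

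For $a\in Y^p$ write $D_2a=\d b$. Applying $D_1$ and $D_2$ to this equation shows that $b\in Z^{p+1}$. The map $a\mapsto b$ has kernel $Z^p$. It is also onto $Z^{p+1}$. Indeed, $BH_2(\hcA)=0$ by (F2) and Proposition~\ref{prop:A}. So for $b\in Z^{p+1}$ we can write $\d b=D_2D_1q$ and take $a=D_1q$.

Now apply $\iota_2$ to $\d b=D_\lambda a$ and put $\lambda=u^i$. The left-hand side gives $f^i\psi_i(b)$. The right-hand side can be computed in $Q$, and by~\eqref{eq:cD} it gives $\iota_2(\omega_i\psi_i(a))=-\frac12(f^i)^2\bth_i\psi_i(a)$. Hence $\psi(b)=-\tau\psi(a)$.

It follows that $\psi$ maps the exact sequence $0\to Z^p\to Y^p\to Z^{p+1}\to0$ to the sequence~\eqref{eq:W}, with $k=p-1$ and $-\tau$ in place of $\tau$. By Lemma~\ref{lem:Z} and the five lemma, $\psi\colon Y^p\to\cW^{p-1}$ is an isomorphism. Finally, $\d$ is injective on $V^p$ for $p\geq1$.
\end{proof}

\subsection{Degree zero}

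Let $\Hess q$ be the Hessian of a function $q$ with respect to the first metric. Let $\bth_i(q)$ be its derivative along the vector field $\bth_i$.

\begin{proposition}\label{prop:0}
We have $BH^p_0=0$ for $p\geq1$, and
\[
BH^0_0=\mathrm{Cas}:=\{q\in C^\infty(U):\ \Hess q=0,\ \bth_1(q)=\dots=\bth_N(q)=0\}.
\]
Moreover $1\leq\dim\mathrm{Cas}\leq N$.
\end{proposition}

\begin{proof}
Suppose that $x\in\Theta[\lambda]$ and $D_\lambda x=0$. Then $\nabla_ix=0$, so $\Pi_ix$ vanishes at $\lambda=u^i$, and therefore so does $\d x/\d\theta_i$. This means that the coefficient of $\theta_{i_1}\cdots\theta_{i_k}$ in $x$ vanishes at the $k$ distinct points $\lambda=u^{i_1},\dots,u^{i_k}$. Thus a cocycle in $\Theta^k[\lambda]$ of degree less than $k$ in $\lambda$ is zero.

Let $p\geq1$ and let $q\in\Theta^p=\hcF^p_0$ be killed by $d_1$ and $d_2$. Then $D_\lambda q=\d r$, where $r\in\Theta^{p+1}[\lambda]$ has degree at most one in $\lambda$. Since $\d D_\lambda r=0$, the element $r$ is a cocycle, and so $r=0$. Then $q$ is a cocycle as well, and so $q=0$.

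For a function $q$, formula~\eqref{eq:Du} and an integration by parts give
\[
d_\lambda\int q=-\int\sum_{j,k}f^j\Big((u^j-\lambda)(\Hess q)_{jk}+\frac12\delta_{jk}\,\bth_j(q)\Big)u^{k,1}\theta_j.
\]
This vanishes for all $\lambda$ exactly when $q\in\mathrm{Cas}$. The equation $\Hess q=0$ defines the $(N+1)$-dimensional space of affine functions of the flat coordinates. The subspace $\mathrm{Cas}$ contains the constants, and it is proper because $\bth_1\neq0$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:main}
Let $(P_1,P_2)$ be a semisimple Poisson pencil of hydrodynamic type on a convex domain $U\subset\R^N$ of canonical coordinates, and let $I_i=u^i(U)$. Then
\[
BH^p_d(\hcF,d_1,d_2)\cong
\begin{cases}
\mathrm{Cas}&(p,d)=(0,0),\\[3pt]
\Big(\bigoplus_{i=1}^NC^\infty(I_i)\otimes\Lambda^{p-1}\Big)\Big/\,V^p&d=1,\ \ 1\leq p\leq N+1,\\[5pt]
\bigoplus_{i=1}^NC^\infty(I_i)\otimes\Lambda^{p-2}&d=3,\ \ 2\leq p\leq N+2,\\[3pt]
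0&\text{otherwise.}
\end{cases}
\]
In terms of the curves $\ell_i\cong I_i$ of Section~\ref{sec:curves}, the isomorphisms are
\[
d_1\!\int q\longmapsto\big(X_iq|_{\ell_i}\big)\quad(d=1),\qquad W\longmapsto\big(c_i(W)|_{\ell_i}\big)\quad(d=3),
\]
with $c_i$ given by~\eqref{eq:c}. The $\binom Np$-dimensional space $V^p$ is embedded by $r\mapsto\big((f^i)^{-1}\d r/\d\theta_i\,|_{\ell_i}\big)$.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop:3}, \ref{prop:1} and~\ref{prop:0}, using $\psi_i(D_1q)=X_iq$ and $\psi_i(\d r)=(f^i)^{-1}\d r/\d\theta_i$.
\end{proof}

\section{Some remarks}\label{sec:remarks}

Theorem~\ref{thm:main} also determines the cohomology of the dispersive pencils. Let $\tilde P_1,\tilde P_2\in\hcF^2$ be compatible Poisson bivectors with $\tilde P_a-P_a\in\hcF_{\geq2}$. Infinite sums of homogeneous terms are allowed. Put $\tilde d_a=[\tilde P_a,\cdot\,]$ and
\[
\widetilde{BH}{}^p=\frac{\ker\tilde d_1\cap\ker\tilde d_2\cap\hcF^p}{\tilde d_1\tilde d_2\hcF^{p-2}}.
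\]
Let $\widetilde{BH}{}^p_{\geq d}$ consist of the classes that have a representative in $\hcF_{\geq d}$. For $p=1$, the next statement is the known fact that bi-Hamiltonian flows deform uniquely~\cite{dlz06,dlz18}.

\begin{theorem}\label{thm:dispersive}
For every such deformation and every $p$ we have $\widetilde{BH}{}^p_{\geq4}=0$. For every $d$, taking the component of degree $d$ gives an isomorphism
\[
\widetilde{BH}{}^p_{\geq d}\big/\widetilde{BH}{}^p_{\geq d+1}\cong BH^p_d.
\]
\end{theorem}

\begin{proof}
The Miura transformations $\exp(\operatorname{ad}_\xi)$, $\xi\in\hcF^1_{\geq1}$, preserve the Schouten bracket and all leading terms. By (F1) we can use one of them to arrange that $\tilde P_1=P_1$. The term of degree $2$ in $\tilde P_2$ is then killed by $d_1$ and $d_2$. Since $BH^2_2=0$, it equals $d_2d_1z$ for some $z$. The transformation with $\xi=\pm d_1z$ removes it and fixes $P_1$. So we may assume that $\tilde d_1=d_1$ and that $\tilde d_2-d_2$ raises the standard degree by at least $3$.

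In this proof, a cocycle is an element killed by $d_1$ and $\tilde d_2$. Its leading term is killed by $d_1$ and $d_2$. Let $y\in\hcF_{\geq m}$ be a cocycle, with $m\geq4$. By Theorem~\ref{thm:main} its term of degree $m$ is $d_2d_1z_{m-2}$, and $y-\tilde d_2d_1z_{m-2}$ is a cocycle in $\hcF_{\geq m+1}$. Iterating, we get
\begin{equation}\label{eq:high}
y=\tilde d_2d_1z,\qquad z\in\hcF_{\geq m-2}.
\end{equation}
This proves that $\widetilde{BH}{}^p_{\geq4}=0$ and settles the degrees $d\geq4$.

Let $d\leq3$. For any $z$, the component of degree $d$ of $\tilde d_2d_1z$ is $d_2d_1z_{d-2}$, so the map in the statement is well defined. It is injective, because a leading term $d_2d_1z_{d-2}$ is removed by subtracting $\tilde d_2d_1z_{d-2}$.

To see that it is onto, let $W\in\hcF^p_d$ be non-zero and killed by $d_1$ and $d_2$. Then $y=\tilde d_2W$ is a cocycle in $\hcF^{p+1}_{\geq d+3}$. If $d\geq1$, we write $y$ as in~\eqref{eq:high}, and $W-d_1z$ is a cocycle with leading term $W$. If $d=0$, then $p=0$ by Proposition~\ref{prop:0}. A non-zero leading term of $y$ would be a non-zero element of $BH^1_{\geq3}=0$. Hence $y=0$, and $W$ is itself a cocycle.
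\end{proof}

We end with some special cases of Theorem~\ref{thm:main}.

\subsubsection*{One dependent variable}
Let $N=1$, $U=\R$ and $f=f^1$. Then $\mathrm{Cas}=\R$, and $BH^2_1$, $BH^2_3$, $BH^3_3$ are each isomorphic to $C^\infty(\R)$. The space $V^1$ is spanned by $|f|^{1/2}\theta$, so $BH^1_1\cong C^\infty(\R)/\R|f|^{-1/2}$. The map $\psi\mapsto(|f|^{1/2}\psi)'$ identifies this quotient with $C^\infty(\R)$. This recovers the main theorem of~\cite{cps-scalar}.

\subsubsection*{Central invariants}
Let $W=\int a\in\hcF^p_3$ be killed by $d_1$ and $d_2$, and write $D_\lambda a=\d b$. Then $b$ is a $D_\lambda$-cocycle. Proposition~\ref{prop:A}, formula~\eqref{eq:kappa-class} and Lemma~\ref{lem:kappa} give
\[
(1-\Pi_i)\,c_i(W)\in\cP_i.
\]
For $p=2$ this says that $c_i(W)$ is a function of $u^i$ alone. In that case $3(f^i)^2c_i(W)$ is the coefficient of $\delta'''(x-y)$ in the $i$-th diagonal entry of the bracket defined by $W$. So the $c_i(W)$ are the central invariants of~\cite{lz05,dlz06} for the deformation $(P_1,P_2+W)$, and~\eqref{eq:c} extends them to all $p$. In particular, the explicit formula for the central invariants of such a deformation, which the argument of~\cite{cks18} does not produce, can be recovered from the complex $\hcA[\lambda]$.

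\subsubsection*{Two dependent variables}
For $N=2$ the non-zero groups with $d>0$, and the numbers of functions of one variable on which they depend, are
\[
\begin{array}{c|cccccc}
(p,d)&(1,1)&(2,1)&(3,1)&(2,3)&(3,3)&(4,3)\\\hline
\text{functions}&2&4&2&2&4&2
\end{array}
\]
These numbers are the same for all pencils, but the dimension of $BH^0_0$ is not. For two uncoupled dispersionless KdV pencils we have $f^1=f^2=1$, so $\bth_i=\theta_i$ and $\mathrm{Cas}=\R$. For the dispersionless nonlinear Schr\"odinger pencil we have, up to a constant factor, $f^1=-f^2=1/(u^1-u^2)$. Then $\bth_1=-\bth_2=\theta_1-\theta_2$, and $\mathrm{Cas}$ is spanned by $1$ and $u^1+u^2$.

\end{document}
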